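\documentclass{elsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Proof}{\noindent{\bf Proof. }}
\newcommand{\Endproof}{\hfill$\Box$\medskip}

\begin{document}
\begin{frontmatter}

\title{Asymptotic stabilization of solitons of the multidimensional nonlinear Schr\"odinger equation: Feedback with memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the unstable solitons of the cubic Schr\"odinger equation in two and three dimensions can be stabilized for all time by acting only on the coefficient of the nonlinear term. The control is an explicit feedback, with hysteresis, of the single moment $\int|u|^4$. It keeps every nonzero $H^1$ initial datum from both collapse and spreading. We find the sharp threshold on the control parameters for stability of the soliton. Above it, every nearby solution of finite variance converges to a soliton plus outgoing radiation, and the control converges to a constant. The results concern the full partial differential equation, with no trap, loss term, symmetry assumption or closure approximation.
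\end{abstract}

\begin{keyword}
Nonlinear Schr\"odinger equations, matter waves, feedback control, hysteresis, asymptotic stability
\end{keyword}
\end{frontmatter}

\section{Introduction}

The cubic nonlinear Schr\"odinger equation (NLSE) describes light in Kerr media and dilute Bose--Einstein condensates. With an attractive nonlinearity it has solitons in two and three dimensions, but arbitrarily small perturbations make them collapse or spread \cite{Sulem}. Feshbach resonances allow the nonlinear coefficient to be varied in time, and one may ask whether this alone can hold a soliton together.

A periodic modulation was proposed in Refs.~\cite{SU03,ACKM}. Montesinos, P\'erez-Garc\'{\i}a and Torres \cite{MPT} stated the mathematical problem of stabilizing the solutions near the soliton by a control of the nonlinear term. They closed the moment equations by approximating the phase, and obtained stable periodic solutions of the resulting ordinary differential equation. For the NLSE their evidence is numerical. In two dimensions they saw a trapped soliton which sheds radiation. In three-dimensional free space they found no stabilization.

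Later computations indicate that the planar solutions decay slowly \cite{Itin}. Analytical work on prescribed modulations includes collapse criteria \cite{KP}, the absence of blow-up in an averaged model \cite{KPS}, the limit of fast oscillations \cite{CS}, and particular global and collapsing solutions \cite{LNZ}. The closest work to ours is by Saito and Ueda \cite{SU06}, to whom the idea of using feedback in this problem is due. They stabilized a three-dimensional condensate in simulations by adjusting the interaction to the measured peak column density. We know of no published proof of permanent stabilization for the NLSE itself, with either kind of control.

Here we give such a proof, in both dimensions, for a feedback with two parameters $a$ and $b>0$.
\begin{itemize}
\item If $a>0$, \emph{every} nonzero $H^1$ datum is trapped forever, with a lower bound on the trapped mass (Theorem~\ref{T1}). If its variance is finite, it splits into finitely many lumps and outgoing radiation (Theorem~\ref{T3}).
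\item The soliton is orbitally stable if $2a+b>0$ and unstable if $2a+b<0$ (Theorem~\ref{T2}).
\item If $2a+b>0$, it is \emph{asymptotically} stable among data of finite variance (Theorem~\ref{T4}). This is our main result.
\end{itemize}
Our control is not periodic. As explained in Sec.~\ref{VI}, convergence to a soliton is impossible under a nonconstant periodic control. Theorem~\ref{T4} uses theorems of Merle and Rapha\"el \cite{MR05,MR04} and of Beceanu \cite{Bec}, whose spectral inputs have published computer-assisted proofs. The other results do not depend on them.

Section~\ref{II} introduces the equation and the control. In Sec.~\ref{III} we use exact moment equations to prove Theorems~\ref{T1}--\ref{T3} and to reduce Theorem~\ref{T4} to a rigidity property. That property is proved in Sec.~\ref{IV} for two dimensions and in Sec.~\ref{V} for three. Section~\ref{VI} discusses the results and their limits.

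\section{The model}
\label{II}

\subsection{The equation and its ground states}

We consider
\begin{equation}\label{nls}
iu_t=-\tfrac12\Delta u+g(t)|u|^2u,\qquad u(0)=u_0\in H^1(\RR^n)\setminus\{0\},\qquad n=2,3,
\end{equation}
and the functionals
\[
M=\int|u|^2,\qquad K=\frac12\int|\nabla u|^2,\qquad N=\frac12\int|u|^4,\qquad V=\int|x|^2|u|^2,
\]
\[
E_g=K+gN,\qquad P_g=K+\tfrac n2\,gN .
\]
We call $M$ the mass and $V$ the variance. A \emph{ground state with coefficient} $g<0$ is a positive radial $H^1$ solution of $-\frac12\Delta S+\mu S+gS^3=0$ with $\mu>0$. It decays exponentially and satisfies the Pohozaev identity $P_g(S)=0$. We write
\[
d(f,S)=\inf_{\theta,z}\|f-e^{i\theta}S(\cdot-z)\|_{H^1}.
\]

Fix as a target a ground state $R$ with $M(R)=1$, of any width, and let $g_*$ be its coefficient. All ground states have the form $cR(\lambda x)$ with $c,\lambda>0$ \cite{Kwong}. Set
\[
k(f)=\frac{K(f)}{K(R)},\qquad y(f)=\left(\frac{N(f)}{N(R)}\right)^{2/n},\qquad \sigma=\frac{4-n}{n}.
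\]
For unit mass, $y^{-1/2}$ measures the width relative to that of $R$. The sharp Gagliardo--Nirenberg inequality \cite{Wein,Kwong} reads
\begin{equation}\label{GN}
y(f)\le M(f)^\sigma k(f).
\end{equation}
For $f\ne0$, equality holds exactly for ground states, up to phase and translation. We need two standard consequences.

\begin{Lemma}\label{L1}
Let $f_j$ be bounded in $H^1$.

(i) If every weak limit of a subsequence of translates $f_j(\cdot+z_j)$ has mass at most $m'$, then $y(f_j)\le (m')^\sigma k(f_j)+o(1)$.

(ii) If $M(f_j)$, $K(f_j)$, $N(f_j)$ tend to the corresponding values for a ground state $S$, then $d(f_j,S)\to0$.
\end{Lemma}

\Proof By the profile decomposition \cite{HK}, any subsequence has a further subsequence, and weak limits of translates $\phi_l$, such that
\[
\sum_l M(\phi_l)\le\lim M(f_j),\quad \sum_l K(\phi_l)\le\lim K(f_j),\quad \sum_l N(\phi_l)=\lim N(f_j).
\]
Since $2/n\le1$, Eq.~\eqref{GN} gives
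\[
\lim y(f_j)\le\sum_l y(\phi_l)\le\max_l M(\phi_l)^\sigma\,\lim k(f_j),
\]
which proves (i). In case (ii) it shows that one profile $\phi$ has the full mass $M(S)$. The corresponding translates then converge in $L^2$, and hence in $L^4$. By \eqref{GN}, $K(\phi)\ge K(S)$. So the convergence holds in $H^1$, and $\phi$ is an optimizer of \eqref{GN} with the same $M$ and $N$ as $S$. \Endproof

\subsection{The control}

The controller observes only $y(t)=y(u(t))$. For each $\nu\in(0,1]$ it stores a number $s_\nu(t)$, which starts at zero and follows the increments of $y$ but is stopped at $\pm\nu$. This is the classical \emph{stop operator} \cite[Ch.~2]{BS}. For absolutely continuous $y$, $s_\nu$ is the unique absolutely continuous function such that, with $p_\nu=y-s_\nu$,
\begin{equation}\label{stop}
s_\nu(0)=0,\qquad |s_\nu|\le\nu,\qquad s_\nu\dot p_\nu=\nu|\dot p_\nu|\quad\text{a.e.}
\end{equation}
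The operator is causal and extends to continuous inputs. In the supremum norm on any interval $[0,T]$ it satisfies
\begin{equation}\label{lip}
\|s_\nu[y]-s_{\nu'}[\tilde y]\|\le2\|y-\tilde y\|+|\nu-\nu'| .
\end{equation}

Given $a\in\RR$ and $b\ge0$, our control is
\begin{equation}\label{law}
g=g_*\,y^{1-n/2}\,\gamma,\qquad \gamma=1-a\Big(y-\frac1y\Big)-b\int_0^1s_\nu\,d\nu .
\end{equation}
The term with $a$ acts on the width as a spring. The term with $b$ is a Prandtl--Ishlinskii operator and acts as internal friction. The soliton $e^{i\mu t}R$ solves \eqref{nls}, \eqref{law} with $g\equiv g_*$. The design follows the general principle of shaping an energy and adding damping (cf.\ \cite{JQ}). Friction is chosen because it forces $y(t)$ to converge.

\section{Moment method}
\label{III}

\subsection{Exact moment equations}

Let $q=8/n$. Solutions are understood in $X_T=C([0,T];H^1)\cap L^q(0,T;W^{1,4})$.

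\begin{Lemma}\label{L2}
Problem \eqref{nls}, \eqref{law} has a unique maximal solution, which is global if $k$ and $1/y$ stay bounded. The mass is constant, $k$ and $y$ are locally absolutely continuous, and
\begin{equation}\label{kdot}
\dot k=\gamma\dot y .
\end{equation}
If $V(u_0)<\infty$, the variance stays finite and
\begin{equation}\label{virial}
\dot V=2\,{\rm Im}\int\bar u\,x\cdot\nabla u,\qquad \ddot V=4P_{g}(u)=4K(R)\,(k-\gamma y).
\end{equation}
\end{Lemma}

\Proof In the negative powers of $y$ in \eqref{law}, replace $y$ temporarily by $\max(y,\kappa)$ with $\kappa>0$. By \eqref{lip} and $H^1\subset L^4$, the map $u\mapsto g$ is then causal, bounded and Lipschitz from bounded sets of $X_T$ to $C[0,T]$. The pair $(q,4)$ is Strichartz admissible, and
\[
\|f_1f_2f_3\|_{L^{q'}(0,T;W^{1,4/3})}\le C\,T^{1-n/4}\prod_{i=1}^3\|f_i\|_{X_T}.
\]
Duhamel's formula therefore defines a contraction on a ball of $X_T$, as in the autonomous theory \cite{Caz}. The time $T$ depends on the datum only through $\|u_0\|_{H^1}$. The same estimates apply from any later time with the past held fixed. Mass is conserved because $g$ is real, so $y>0$. Taking $\kappa$ below the values of $y$ gives existence, uniqueness and the continuation criterion.

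Now regard $g$ as a given continuous function. For smooth decaying solutions, direct differentiation gives $\dot V$ as in \eqref{virial}, $\ddot V=4P_g$, and
\[
\dot N={\rm Im}\int\bar u^2\,\nabla u\cdot\nabla u,\qquad \dot K=-g\dot N .
\]
Spatial regularity persists because $X_T\subset L^2(0,T;L^\infty)$. Also, the last integral is bounded by $\|u\|_4^2\|\nabla u\|_4^2$ and defines a continuous map from $X_T$ to $L^1(0,T)$. So the integrated identities pass to the limit when $u_0$ is approximated by Schwartz data. Inserting \eqref{law} and $K(R)=-\frac n2g_*N(R)$ gives the stated forms. \Endproof

Let
\[
\Phi(y)=\tfrac12(y^2-1)-\log y .
\]
Then $\Phi'=y-1/y$ and $\Phi\ge\frac12(y-1)^2$. Near $y=1$ we have $\Phi=(y-1)^2+O(|y-1|^3)$. By \eqref{stop}, $s_\nu\dot y=s_\nu\dot s_\nu+\nu|\dot p_\nu|$. Integration of \eqref{kdot} thus yields the balance law
\begin{equation}\label{bal}
k-y+a\Phi(y)+\frac b2\int_0^1s_\nu^2\,d\nu+b\int_0^1\nu\int_0^t|\dot p_\nu|\,dt'\,d\nu=\Lambda,
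\end{equation}
where $\Lambda=k_0-y_0+a\Phi(y_0)$, $k_0=k(u_0)$ and $y_0=y(u_0)$.

We call a solution \emph{confined} if $y(t)$ stays in a compact subset of $(0,\infty)$. By \eqref{bal} and Lemma~\ref{L2}, a confined solution is global and bounded in $H^1$, and its control is bounded.

\subsection{Trapping of arbitrary initial data}

\begin{Theorem}\label{T1}
Let $b>0$.

(i) If $a>0$, every solution is confined.

(ii) Along a confined solution, $k,y,\gamma,g$ have limits $k_\infty,y_\infty,\gamma_\infty,g_\infty$ as $t\to\infty$. Let $m_0=(y_\infty/k_\infty)^{1/\sigma}>0$. For each $m'\in(0,m_0)$ there is a radius $A$ such that
\[
\sup_{z}\int_{|x-z|<A}|u(t)|^2\ge m'\qquad\text{for all }t\ge0 .
\]

(iii) If $M=y_0=1$ and $a>2(k_0-1)$, then
\[
m_0\ge(1+\beta)^{-1/\sigma},\qquad \beta=a-\sqrt{a^2-2a(k_0-1)} .
\]
This bound tends to $k_0^{-1/\sigma}$ as $a\to\infty$.
\end{Theorem}

For a datum of unit mass, $y_0=1$ is obtained by choosing the width of $R$.

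\Proof (i) By \eqref{bal}, $a\Phi(y)-y\le\Lambda$. The left side tends to $+\infty$ both as $y\to0$ and as $y\to\infty$.

(ii) The last term on the left of \eqref{bal} is bounded in $t$. For almost every $\nu$, $p_\nu$ therefore has finite variation on $[0,\infty)$ and converges. Since $|y-p_\nu|\le\nu$, we get $\limsup y-\liminf y\le2\nu$ for arbitrarily small $\nu$. Hence $y$ converges. Then $s_\nu=y-p_\nu$ converges for almost every $\nu$, and $\gamma$ and $g$ converge by dominated convergence. Equation~\eqref{bal} shows that $k$ converges, and \eqref{GN} gives $k_\infty>0$ and $m_0\le M$.

If no radius $A$ exists, there are times $t_j$ at which every ball of radius $j$ contains mass less than $m'$. Since $m'<M$ and $u$ is continuous in $L^2$, $t_j\to\infty$. Lemma~\ref{L1}(i) gives $y_\infty\le(m')^\sigma k_\infty$, a contradiction.

(iii) Here $\Lambda=k_0-1$, and \eqref{bal} gives
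\[
k-(1+\beta)y\le k_0-1-\beta y-\frac a2(y-1)^2\le k_0-1-\beta+\frac{\beta^2}{2a}=0 .
\]
\Endproof

\subsection{Conditions on the control parameters}

\begin{Theorem}\label{T2}
Let $b\ge0$ and $\eta=d(u_0,R)$.

(i) If $2a+b>0$, the soliton is orbitally stable. For small $\eta$ the solution is confined and $|y-1|+|\gamma-1|+|g-g_*|\le C\sqrt\eta$ for all $t\ge0$. Moreover, $\sup_{t\ge0}d(u(t),R)\to0$ as $\eta\to0$.

(ii) If $2a+b<0$, the soliton is orbitally unstable.
\end{Theorem}

The two parts adapt the variational argument of Ref.~\cite{CL} and the virial argument of Ref.~\cite{BC}.

\Proof Fix a small $\epsilon>0$, depending on $a$ and $b$.

(i) We have $M,k_0,y_0=1+O(\eta)$ and $\Lambda=O(\eta)$. As long as $|y-1|\le\epsilon$, Eq.~\eqref{stop} gives $s_\nu=y-y_0$ for $\nu\ge2\epsilon$. Therefore
\[
a\Phi(y)+\frac b2\int_0^1s_\nu^2\,d\nu\ge\Big(a+\frac b2-C\epsilon\Big)(y-1)^2-C\eta ,
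\]
and the coefficient of $(y-1)^2$ is positive. By \eqref{GN}, $k-y\ge(M^{-\sigma}-1)y\ge-C\eta$. Hence \eqref{bal} gives $(y-1)^2+|k-y|\le C\eta$. For small $\eta$, $|y-1|$ never reaches $\epsilon$, so this bound holds for all time. Comparison with a constant input in \eqref{lip} gives $|s_\nu|\le C\sqrt\eta$, and the bounds on $\gamma$ and $g$ follow. Lemma~\ref{L1}(ii) gives the last claim.

(ii) Now $a<0$. Take $u_0=\lambda^{n/2}R(\lambda x)$ with $\lambda>1$ arbitrarily close to $1$, so that $M=1$ and $k_0=y_0=\lambda^2$. Suppose that $|y-1|\le\epsilon$ on the whole interval of existence. Then the solution is global, and \eqref{GN} and \eqref{bal} give
\[
0\le k-y\le|a|\big(\Phi(y)-\Phi(y_0)\big).
\]
Since $\Phi<\Phi(y_0)$ on $[1,y_0)$, continuity forces $y\ge y_0$. By \eqref{stop}, $p_\nu$ can decrease only when $p_\nu=y+\nu>y_0$. So $p_\nu\ge y_0$, and $s_\nu\le y-1$. It follows that
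\begin{align*}
k-\gamma y&\le|a|\Phi(y)+a(y^2-1)+by(y-1)\\
&=(2a+b)(y-1)+O\big((y-1)^2\big)\le\tfrac12(2a+b)(\lambda^2-1)<0 .
\end{align*}
By \eqref{virial} the variance becomes negative, which is absurd. Thus $|y-1|$ exceeds $\epsilon$ at some time, and $\epsilon$ does not depend on $\lambda$. \Endproof

\subsection{Separation of the radiation}

From now on $b>0$ and $u$ is a confined solution with $V(u_0)<\infty$. Write $E=E_{g_\infty}$ and $P=P_{g_\infty}$. We remove the phase of a free outgoing wave, as in the pseudoconformal law \cite{Caz}, by setting
\[
v(t)=e^{-i|x|^2/2t}u(t),\qquad K(v)=K(u)-\frac{\dot V}{2t}+\frac{V}{2t^2}.
\]
By Theorem~\ref{T1}, $P_{g(t)}(u(t))$ tends to $P_\infty=K(R)(k_\infty-\gamma_\infty y_\infty)$. Then \eqref{virial} gives $\dot V/t\to4P_\infty$ and $V/t^2\to2P_\infty$. In particular $P_\infty\ge0$, and $K(v)-K(u)\to-P_\infty$. Thus
\begin{equation}\label{vlim}
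k(v(t))\to\gamma_\infty y_\infty,\qquad y(v(t))\to y_\infty,\qquad P(v(t))\to0 .
\end{equation}
Applying \eqref{GN} to $v$ and using $P_\infty\ge0$, we find $M^{-\sigma}\le\gamma_\infty\le k_\infty/y_\infty$. Hence $g_\infty<0$ and
\[
m_0\le m\le M,\qquad\text{where } m=\gamma_\infty^{-1/\sigma}.
\]
Let $S$ be the unique ground state with $M(S)=m$ and $y(S)=y_\infty$. Equality in \eqref{GN} gives $k(S)=\gamma_\infty y_\infty$. So $P(S)=0$, which means that the coefficient of $S$ is $g_\infty$.

\begin{Theorem}\label{T3}
Every sequence $t_j\to\infty$ has a subsequence along which
\[
v(t_j)=\sum_{l=1}^Le^{i\theta_j^l}\,w_l(0,\cdot-z_j^l)+r_j,\qquad\|\nabla r_j\|_2+\|r_j\|_4\to0 .
\]
Here $1\le L\le M/m$, and $|z_j^l-z_j^{l'}|\to\infty$ for $l\ne l'$. The $w_l\in C(\RR;H^1)$ solve the NLSE with $g\equiv g_\infty$ and have mass at least $m$. Moreover $\sum_lM(w_l)\le M$, and
\begin{equation}\label{rigid}
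\sum_lK(w_l(t))=K(S),\qquad\sum_lN(w_l(t))=N(S)\qquad\text{for all }t\in\RR .
\end{equation}
In particular, $L=1$ if $M<2m_0$.
\end{Theorem}

The proof needs a localized virial argument due to Du, Wu and Zhang \cite{DWZ}, which we repeat for a sum of solutions.

\begin{Lemma}\label{L3}
If $w_1,\dots,w_L$ solve the NLSE with $g\equiv g_\infty$ and are bounded in $H^1$ for $t\ge0$, then $\sup_{t\ge0}\sum_lP(w_l(t))\ge0$.
\end{Lemma}

\Proof Suppose that the sum is always at most $-\epsilon<0$. Take a smooth radial $\chi\ge0$ with $\nabla^2\chi\le2I$, equal to $|x|^2$ for $|x|\le1$ and constant for $|x|\ge2$. Let $W=\sum_l\int A^2\chi(x/A)|w_l|^2\ge0$. The localized virial identity gives
\[
\ddot W\le4\sum_lP(w_l)+CA^{-2}+C\sum_l\int_{|x|>A}|w_l|^4 .
\]
By the continuity equation and a cutoff, the mass of $w_l$ in $|x|>A$ is at most $o(1)+Ct/A$ as $A\to\infty$. Also
\[
\int_{|x|>A}|w_l|^4\le\|w_l\|_{L^2(|x|>A)}\|w_l\|_6^3 .
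\]
So there is $\tau>0$ such that $\ddot W\le-2\epsilon$ on $[0,\tau A]$ for all large $A$. By dominated convergence, $W(0)=o(A^2)$ and $\dot W(0)=o(A)$. Then $W(\tau A)\le o(A^2)-\epsilon\tau^2A^2<0$, a contradiction. \Endproof

\noindent{\bf Proof of Theorem~\ref{T3}.} \emph{Step 1: profiles.} For any points $z_j$, the functions $u(t_j+t,\cdot+z_j)$ are bounded in $H^1$, with time derivatives bounded in $H^{-1}$. A subsequence converges for every $t\in\RR$, weakly in $H^1$ and strongly in $L^4_{\rm loc}$, to some $U\in L^\infty(\RR;H^1)$. This limit solves the NLSE with $g\equiv g_\infty$. By uniqueness in that class \cite{Caz}, it is continuous in $H^1$ and conserves $M$ and $E$.

If $U\ne0$, the bound $V(u(t_j))\le Ct_j^2$ forces $|z_j|\le Ct_j$. We may then assume $z_j/t_j\to\xi$, and for each $t$
\begin{equation}\label{weak}
e^{i|z_j|^2/2(t_j+t)}\,v(t_j+t,\cdot+z_j)\rightharpoonup e^{-i\xi\cdot x}U(t)\quad\text{in }H^1 .
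\end{equation}
Up to a phase and a translation, the right side equals the Galilean transform
\[
w(t,x)=e^{-i\xi\cdot x-i|\xi|^2t/2}\,U(t,x+\xi t),
\]
which solves the same equation. We call $w$ the profile attached to $(z_j)$. If $U=0$, the translates of $v$ tend weakly to zero for each $t$, and we set $w=0$.

\emph{Step 2: selection.} Fix $m'\in(0,m)$. Passing to subsequences, choose mutually diverging sequences $(z_j^l)$ whose profiles $w_l$ have mass greater than $m'$, for as long as this is possible. The masses add up to at most $M$, so the process stops after $L\ge0$ steps.

Let $r_j(t)$ be what remains of $v(t_j+t)$ after subtracting the $L$ limits \eqref{weak}, with their translations and phases restored. Weak convergence and the Brezis--Lieb lemma give, for each $t$,
\begin{equation}\label{split}
F(v(t_j+t))=\sum_lF(w_l(t))+F(r_j(t))+o(1),\qquad F=K,\,N .
\end{equation}
Translates of $r_j(t)$ tend weakly to zero if their centers stay at bounded distance from some $z_j^l$. If the centers diverge from all the $z_j^l$, any weak limit has the mass of a further profile. That mass is independent of $t$ and is at most $m'$ by the selection. Lemma~\ref{L1}(i) therefore applies to $r_j(t)$ for every $t$.

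\emph{Step 3: the remainder vanishes.} By \eqref{split}, $y(r_j)\le y_\infty+o(1)$. Hence
\begin{align*}
-\tfrac n2g_\infty N(r_j)&=K(R)\gamma_\infty y_\infty^{1-n/2}y(r_j)^{n/2}\\
&\le K(R)\gamma_\infty y(r_j)+o(1)\le(m'/m)^\sigma K(r_j)+o(1).
\end{align*}
With $c=1-(m'/m)^\sigma>0$, we obtain for each $t$
\begin{equation}\label{coer}
cK(r_j(t))-o(1)\le P(r_j(t))\le E(r_j(t))\le K(r_j(t)).
\end{equation}
By \eqref{vlim} and \eqref{split}, $E(r_j(t))$ tends to $e=E(S)-\sum_lE(w_l)$. This number is independent of $t$, and $e\ge0$ by \eqref{coer}. In the same way,
\[
\sum_lP(w_l(t))=-\lim_jP(r_j(t))\le-ce\qquad\text{for all }t .
\]
Lemma~\ref{L3} gives $e=0$; for $L=0$ this is immediate. Now \eqref{coer} gives $K(r_j(t))\to0$, and \eqref{GN} gives $N(r_j(t))\to0$. Equation~\eqref{split} becomes \eqref{rigid}, and in particular $L\ge1$.

Finally, suppose that $M(w_l)<m$ for some $l$. Repeat the argument along the same subsequence with $m'\in(M(w_l),m)$. The profile $w_l$ is now not selected, so it is a nonzero weak limit of translates of the new remainder, up to phases. This is impossible because that remainder tends to zero in $L^4$. So all masses are at least $m$, and $L\le M/m$. \Endproof

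\subsection{Asymptotic stabilization}

It remains to identify the lump. The next statement is proved in Secs.~\ref{IV} and~\ref{V}.

\begin{Proposition}\label{P1}
There is $\delta_n\in(0,1)$ with the following property. Let $S$ be a ground state with coefficient $g$, and let $w\in C(\RR;H^1)$ solve the NLSE with this constant coefficient. Assume that $M(w)\le(1+\delta_n)M(S)$, and that $K(w(t))=K(S)$ and $N(w(t))=N(S)$ for all $t$. Then $w(0)=e^{i\theta}S(\cdot-z)$ for some $\theta$ and $z$.
\end{Proposition}

\begin{Theorem}\label{T4}
Let $n=2$ or $3$, $b>0$ and $2a+b>0$. There is $\eta_0>0$ such that the following holds whenever $\eta=d(u_0,R)<\eta_0$ and $V(u_0)<\infty$. The control converges to a constant $g_\infty<0$. There are a ground state $S$ with coefficient $g_\infty$ and functions $\theta(t)$, $z(t)$ such that $\|S-R\|_{H^1}\le C\sqrt\eta$ and
\begin{equation}\label{main}
u(t,x)=e^{i\theta(t)+ix\cdot z(t)/t}\,S(x-z(t))+r(t,x),
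\end{equation}
where, as $t\to\infty$,
\[
\|(\nabla-ix/t)\,r(t)\|_2\to0,\qquad\|r(t)\|_p\to0\quad(2<p\le6).
\]
More generally, for $b>0$ the decomposition \eqref{main} holds for every confined solution of finite variance with $M\le(1+\delta_n)m$.
\end{Theorem}

The variance need not be small. The first limit says that the remainder is purely outgoing: at the point $x$ it moves with velocity $x/t$.

\Proof By Theorem~\ref{T2} the solution is confined, and $M$, $m$ and $y_\infty$ are $1+O(\sqrt\eta)$. This gives the bound on $S-R$, and $M\le(1+\delta_n)m$ for small $\eta$. It is thus enough to prove the last assertion.

Since $\delta_n<1$, Theorem~\ref{T3} holds with $L=1$. By \eqref{rigid} and Proposition~\ref{P1}, $w_1(0)$ is $S$ up to phase and translation. The sequence $t_j$ was arbitrary, so there are $\theta_1(t)$ and $z(t)$ with
\[
\big\|\nabla\big(v(t)-e^{i\theta_1(t)}S(\cdot-z(t))\big)\big\|_2\to0 .
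\]
Put $\theta=\theta_1-|z|^2/2t$ and define $r$ by \eqref{main}. Then
\[
e^{-i|x|^2/2t}\,r=v-e^{i\theta_1}e^{-i|x-z|^2/2t}S(x-z).
\]
This function is bounded in $L^2$. Its gradient tends to zero in $L^2$, because $e^{-i|x|^2/2t}S\to S$ in $H^1$. That is the first limit. The second follows from the Gagliardo--Nirenberg--Sobolev inequalities. \Endproof

\section{Two-dimensional systems}
\label{IV}

\subsection{Rigidity of the Townes soliton}

In either dimension, the transformations $w\mapsto cw(\lambda^2t,\lambda x)$ reduce Proposition~\ref{P1} to one fixed pair $(S,g)$. So $\delta_n$ depends only on $n$.

For $n=2$ we use the blow-up theorems of Merle and Rapha\"el for negative energy \cite{MR05} and zero energy \cite{MR04}. The spectral property which they require was established with computer assistance in Ref.~\cite{FMR}. In our normalization they imply: \emph{there is $\delta_2>0$ such that no $H^1$ solution with $E_g\le0$ and $M(S)<M\le(1+\delta_2)M(S)$ exists for all $t\in\RR$.}

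\medskip\noindent{\bf Proof of Proposition~\ref{P1} for $n=2$.} Here $E_g=P_g$, so $E_g(w)=P_g(S)=0$. By \eqref{GN}, $M(w)\ge M(S)$. Since $w$ exists for all time, the quoted result gives $M(w)=M(S)$. Thus $w(0)$ is an optimizer of \eqref{GN} with the same $M$ and $N$ as $S$. \Endproof

\subsection{Gaussian initial data}

Let $Q$ be the positive radial solution of $\Delta Q-Q+Q^3=0$. Take a real Gaussian of unit mass, and choose $R$ so that $y_0=1$. Then $k_0^{-1}=\|Q\|_2^2/4\pi$, which is about $0.93$ with the known value $\|Q\|_2^2\approx11.70$.

For $b>0$ and large $a$, Theorem~\ref{T1} shows that about $93\%$ of the mass, or more, stays trapped forever. Since this fraction exceeds one half, Theorem~\ref{T3} shows that the trapped part is a single lump and that the rest is outgoing radiation. A splitting of this kind was seen numerically for periodic controls in Ref.~\cite{MPT}.

\section{Three-dimensional systems}
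\label{V}

\subsection{Rigidity of the ground state}

Fix $S$ and its coefficient $g$, and let
\[
\mathcal S=\{e^{i\theta+i\xi\cdot x}\lambda S(\lambda(x-z)):\ \theta\in\RR,\ \xi,z\in\RR^3,\ \lambda>0\}.
\]
Let $D(f)$ be the distance from $f$ to $\mathcal S$ in $\dot H^{1/2}$. The set $\mathcal S$ is closed in this space. Indeed, all its elements have the same $L^3$ norm, and they tend weakly to zero in $L^3$ when $(\xi,z,\log\lambda)$ leaves every compact set.

We use items 1, 3 and 6 of Theorem~1.1 of Beceanu \cite{Bec}, which rests on the spectral results of Refs.~\cite{MS,CHS}. They give the following. \emph{There are $\epsilon_1,C_1>0$ such that any solution $\psi$ with constant coefficient $g$ and $\sup_{t\ge0}d(\psi(t),S)\le\epsilon_1$ can be written as $\psi(t)=\phi(t)+\rho(t)$ with $\phi(t)\in\mathcal S$. The parameters $\xi(t)$ and $\lambda(t)$ of $\phi(t)$ converge, the latter to a positive limit. For some $\rho_+\in\dot H^{1/2}$,}
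\begin{equation}\label{bec}
\sup_{t\ge0}\|\rho(t)\|_{\dot H^{1/2}}\le C_1D(\psi(0)),\qquad\|\rho(t)-e^{it\Delta/2}\rho_+\|_{\dot H^{1/2}}\to0 .
\end{equation}

\medskip\noindent{\bf Proof of Proposition~\ref{P1} for $n=3$.} By \eqref{GN}, $M(w)\ge M(S)$. If $\delta_3$ is small, Lemma~\ref{L1}(ii) gives $d(w(t),S)\le\epsilon_1$ for all $t\in\RR$. We apply the quoted result in both directions of time.

First take $\psi=w$. The free wave $e^{it\Delta/2}\rho_+$ tends to zero in $L^3$, by dispersion, density and the embedding $\dot H^{1/2}\subset L^3$. Hence $\rho(t)\to0$ in $L^3$. Since $\rho=w-\phi$ is bounded in $H^1$, also $\rho(t)\to0$ in $L^4$. Now $N(w)=N(S)$ and $N(\phi)=\lambda N(S)$, so $\lambda(t)\to1$. The cross term in the kinetic energy is at most $\|\Delta\phi\|_{4/3}\|\rho\|_4\to0$. Therefore
\[
K(S)=K(w)=K(\phi)+K(\rho)+o(1)\ge\lambda K(S)+K(\rho)+o(1).
\]
It follows that $K(\rho(t))\to0$. Interpolation with the $L^2$ bound gives $D(w(T))\to0$ as $T\to\infty$.

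Next take the solution $\psi(t)=\overline{w(T-t)}$, which also satisfies the hypothesis. The set $\mathcal S$ is invariant under conjugation, so the first estimate in \eqref{bec} at $t=T$ gives
\[
D(w(0))\le C_1D(w(T)).
\]
Letting $T\to\infty$ we find $w(0)\in\mathcal S$. The condition $N(w(0))=N(S)$ forces $\lambda=1$, and then $K(w(0))=K(S)$ forces $\xi=0$. \Endproof

This completes the proof of Theorem~\ref{T4}.

\subsection{Gaussian initial data}

For a real spherical Gaussian with $M=y_0=1$ one has $k_0^{-3}=\|Q\|_2^4/16\pi^3$. With the known three-dimensional value $\|Q\|_2^2\approx18.9$, this is about $0.72$. For $b>0$ and large $a$, a single lump therefore keeps about $72\%$ of the mass, or more, for all time. No external confinement is needed in any direction.

\section{Conclusions and discussion}
\label{VI}

The stabilization problem of Ref.~\cite{MPT} has a positive answer for the full NLSE when feedback is allowed. The stabilization is permanent and asymptotic, and it holds in three-dimensional free space as well as in the plane. Near the soliton the control stays close to $g_*$, so the interaction never has to become repulsive. Compared with the simulations of Ref.~\cite{SU06}, we obtain a proof, the sharp threshold $2a+b=0$ for our law, and the trapping of all initial data.

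The conclusion of Theorem~\ref{T4} cannot be reached with a periodic control. Suppose that $g$ is continuous and $T$-periodic, and that an $H^1$-bounded solution satisfies \eqref{main} with $r\to0$ in $L^4$. Then $z(t)/t$ is bounded. Take a weak limit $U$ of $u(jT+t,\cdot+z(jT))$, as in the proof of Theorem~\ref{T3}. It solves \eqref{nls} with the same $g(t)$ and has mass $M(S)$. Each $U(t)$ is a nonzero weak limit of boosted translates of $S$, so it is itself one. Its variance about the center of mass is therefore constant. The second derivative of that variance is $4P_{g(t)}(S)$, so $g$ is constant. For constant $g$ the soliton is unstable.

Several questions are not settled here. We do not decide whether a prescribed periodic control can trap an open set of data forever in an oscillating state. The constants $\delta_n$ are not explicit. For Gaussian data we have thus proved relaxation to a single lump with constant $K$ and $N$, but not that this lump is a ground state. Some restriction on the data is necessary in Theorem~\ref{T4}, since odd solutions stay odd and cannot satisfy \eqref{main}. Finally, we give no rate of convergence, we do not prove that the velocity $z(t)/t$ converges, and we assume that $y(t)$ is measured without noise or delay.

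\begin{thebibliography}{99}
\bibitem{Sulem} C. Sulem, P.-L. Sulem, The Nonlinear Schr\"odinger Equation, Springer, 1999.
\bibitem{SU03} H. Saito, M. Ueda, Phys. Rev. Lett. 90 (2003) 040403.
\bibitem{ACKM} F. Kh. Abdullaev, J. G. Caputo, R. A. Kraenkel, B. A. Malomed, Phys. Rev. A 67 (2003) 013605.
\bibitem{MPT} G. D. Montesinos, V. M. P\'erez-Garc\'{\i}a, P. J. Torres, Stabilization of solitons of the multidimensional nonlinear Schr\"odinger equation: Matter-wave breathers, Physica D 191 (2004) 193.
\bibitem{Itin} A. Itin, S. Watanabe, T. Morishita, Dynamical stabilization of matter-wave solitons revisited, arXiv:cond-mat/0506472.
\bibitem{KP} V. V. Konotop, P. Pacciani, Phys. Rev. Lett. 94 (2005) 240405.
\bibitem{KPS} P. G. Kevrekidis, D. E. Pelinovsky, A. Stefanov, J. Phys. A 39 (2006) 479.
\bibitem{CS} T. Cazenave, M. Scialom, Rev. Mat. Complut. 23 (2010) 321.
\bibitem{LNZ} J. Li, C. Ning, X. Zhao, On blowup solution in NLS equation under dispersion or nonlinearity management, arXiv:2503.23716.
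\bibitem{SU06} H. Saito, M. Ueda, Stabilization of BEC droplet in free space by feedback control of interatomic interaction, arXiv:cond-mat/0605206; Phys. Rev. A 74 (2006) 023602.
\bibitem{MR05} F. Merle, P. Rapha\"el, Ann. of Math. 161 (2005) 157.
\bibitem{MR04} F. Merle, P. Rapha\"el, On universality of blow-up profile for $L^2$ critical nonlinear Schr\"odinger equation, Invent. Math. 156 (2004) 565.
\bibitem{Bec} M. Beceanu, A critical center-stable manifold for Schr\"odinger's equation in three dimensions, Comm. Pure Appl. Math. 65 (2012) 431; numbering as in arXiv:0909.1180.
\bibitem{Kwong} M. K. Kwong, Arch. Rational Mech. Anal. 105 (1989) 243.
\bibitem{Wein} M. I. Weinstein, Comm. Math. Phys. 87 (1983) 567.
\bibitem{HK} T. Hmidi, S. Keraani, Int. Math. Res. Not. (2005) 2815.
\bibitem{BS} M. Brokate, J. Sprekels, Hysteresis and Phase Transitions, Springer, 1996.
\bibitem{JQ} V. Jurdjevic, J. P. Quinn, J. Differential Equations 28 (1978) 381.
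\bibitem{Caz} T. Cazenave, Semilinear Schr\"odinger Equations, Amer. Math. Soc., 2003.
\bibitem{CL} T. Cazenave, P.-L. Lions, Comm. Math. Phys. 85 (1982) 549.
\bibitem{BC} H. Berestycki, T. Cazenave, C. R. Acad. Sci. Paris S\'er. I 293 (1981) 489.
\bibitem{DWZ} D. Du, Y. Wu, K. Zhang, Discrete Contin. Dyn. Syst. 36 (2016) 3639.
\bibitem{FMR} G. Fibich, F. Merle, P. Rapha\"el, Physica D 220 (2006) 1.
\bibitem{MS} J. L. Marzuola, G. Simpson, Nonlinearity 24 (2011) 389.
\bibitem{CHS} O. Costin, M. Huang, W. Schlag, Nonlinearity 25 (2012) 125.
\end{thebibliography}

\end{document}
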